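\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\HX}{\mathcal H_X}
\newcommand{\U}{\mathcal U}
\newcommand{\mC}{\mathcal C}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Rigidity and Absolute Continuity of Gaussian Nodal Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

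\begin{abstract}
The nodal volume of a non-degenerate Gaussian field on a compact manifold is known to have a non-singular law, provided it is not constant. We prove that for the standard models the law is absolutely continuous, apart from the atom produced by an empty nodal set. This holds for all invariant fields on compact homogeneous spaces, including random spherical harmonics of every degree $\ell\ge2$ in every dimension, and for isotropic fields on Euclidean domains, including Berry's random wave. It also holds for all analytic fields on closed analytic manifolds of even dimension, and for band-limited random waves on such manifolds in any dimension. The only exceptions in these classes are linear fields on spheres. We also prove, with no symmetry or analyticity, that only a linear field can have a deterministic nodal volume. An explicit example in dimension three shows that the parity of the dimension matters. The proofs combine a positivity property of the Fourier transform of the nodal volume with an exact computation of its singularity at a saddle.
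\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\textit{Throughout, manifolds are compact and of dimension $m\ge2$, Gaussian fields are centered, and ``analytic'' means real-analytic.}

\subsection{Overview and motivation}
Let $X$ be a Gaussian field on a Riemannian manifold $(M,g)$, with nodal set $Z_X:=X^{-1}(0)$ and \emph{nodal volume} $V(X):=\mathcal H^{m-1}(Z_X)$. This paper is about the Lebesgue decomposition of the law of $V(X)$. The best one can hope for is that, for some $\rho\in L^1(0,\infty)$ and all Borel sets $I$,
\begin{equation}\label{e:law}
\PP\{V(X)\in I\}=\PP\{Z_X=\emptyset\}\,\delta_0(I)+\int_{I\cap(0,\infty)}\rho(v)\,dv .
\end{equation}
The question was first studied by Angst and Poly \cite{AP}. They proved that the law has a non-zero absolutely continuous component for stationary fields on tori and rectangles of dimension $m\geq3$, and gave numerical evidence for \eqref{e:law}. Peccati and Stecconi then obtained the following result. Assumption \ref{ass:1}, stated below, says that $(X(p),d_pX)$ is non-degenerate at every point.

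\begin{theorem}[Theorem 1.3(i) in \cite{PS}]\label{t:PS}
Under Assumption \ref{ass:1}, if $V(X)$ is not a.s.\ constant, then its law is not singular with respect to the Lebesgue measure. If the support of $X$ is all of $\mC^2(M)$, then \eqref{e:law} holds.
\end{theorem}

The full support hypothesis excludes the most studied models. Random spherical harmonics, Kostlan polynomials and Riemannian random waves live in finite-dimensional spaces, and Berry's wave solves the Helmholtz equation. For such fields Theorem \ref{t:PS} leaves room for atoms and for a singular continuous part. Its proof does not adapt: without full support, the Malliavin derivative of $V$ can vanish although $Z_X$ is not a minimal hypersurface. Two parts of Problem A in \cite{PS} therefore remain.

\smallskip
\noindent\textsc{Problem.} \textit{Which fields have a deterministic nodal volume? For which fields does \eqref{e:law} hold?}
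\smallskip

We call $N:=\dim\HX$ the \emph{rank} of $X$, where $\HX$ is the Cameron--Martin space. Assumption \ref{ass:1} forces $N\ge m+1$, and we say that $X$ is \emph{linear} if $N=m+1$. On a closed connected manifold, a linear field is the field $p\mapsto\langle\gamma,p\rangle$ on $\Sp^m$, with $\gamma$ standard Gaussian, up to a diffeomorphism and a positive factor (see Section \ref{s:rigid}). On the round sphere its nodal volume is constant. Our first result says that constancy requires linearity.

\begin{theorem}[Rigidity]\label{t:rigid}
Let Assumption \ref{ass:1} hold, with $M$ connected. If $V(X)$ is a.s.\ constant, then $X$ is linear. In particular, this never happens on a closed manifold that is not diffeomorphic to a sphere.
\end{theorem}

The next two theorems are our main results.

\begin{theorem}[Invariant fields]\label{t:inv}
Let $X$ be a.s.\ of class $\mC^3$ and satisfy Assumption \ref{ass:1}.
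\begin{enumerate}[\rm(i)]
\item Suppose that $M$ is closed and connected, and that the law of $X$ is invariant under a compact group of isometries acting transitively. Then either $X$ is linear and $V(X)$ is constant, or \eqref{e:law} holds.
\item Suppose that $M\subset\R^m$ is the closure of a smooth bounded domain with connected complement, and that $X$ is the restriction of a stationary isotropic $\mC^3$ field. Then \eqref{e:law} holds.
\end{enumerate}
\end{theorem}

A connected component of a nodal set is called an \emph{oval} if it bounds an embedded closed ball.

\begin{theorem}[Analytic fields]\label{t:an}
Let $(M,g)$ be closed and analytic. Let $X$ be a.s.\ analytic, satisfy Assumption \ref{ass:1}, and be linear on no connected component of $M$. Then \eqref{e:law} holds in each of the following cases.
\begin{enumerate}[\rm(i)]
\item The dimension $m$ is even.
\item $X$ a.s.\ solves a linear elliptic equation $a^{ij}\partial_i\partial_jX+b^i\partial_iX+cX=0$.
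\item $M$ is connected and $N=\infty$.
\item $M$ is connected and $X=\sum_{\lambda_j\le\lambda}\gamma_j\varphi_j$ with $\lambda\ge\lambda_0(M,g)$. Here the $\gamma_j$ are i.i.d.\ standard Gaussian, and $(\varphi_j)$ is an orthonormal basis of $L^2(M)$ with $\Delta\varphi_j=-\lambda_j^2\varphi_j$.
\end{enumerate}
Moreover, whenever $M$ is connected and $N<\infty$, the singular part of the law consists of finitely many atoms, and the non-zero ones are carried by the event that $Z_X$ has at least $N-1$ ovals.
\end{theorem}

\begin{remark}\label{r:scope}
\begin{enumerate}[(a)]
\item Theorem \ref{t:rigid} removes the non-constancy hypothesis from Theorem \ref{t:PS} for every field that is not linear.
\item In Theorem \ref{t:an}(i), neither analyticity nor the parity of $m$ can be dropped; see Section \ref{ss:sharp}.
\item Our counterexample in odd dimension is disconnected. We do not know whether a non-zero atom can occur for a non-linear analytic field on a closed \emph{connected} analytic manifold of odd dimension. In particular, for random waves with a narrow spectral window on a general manifold of odd dimension, we only obtain the last assertion of Theorem \ref{t:an}.
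\end{enumerate}
\end{remark}

\subsection{Related work}
\begin{itemize}
\item The closest works are \cite{AP,PS}. From \cite{PS} we take the first variation formula and two ideas: to restrict $V$ to generic curves, along which it has only Morse singularities, and to use its second variation. Lemma \ref{l:generic} is a finite-dimensional version of their Theorem 5.12 on simultaneous critical points. In \cite[Section 6]{PS}, the singularity of $V$ is bounded from above in all dimensions and from below when $m=2$. We need its leading coefficient in every dimension.

\item Most results on the law of $V(X)$ concern high-energy or large-domain limits; see \cite{KKW,MRW,NPR,Wi} and, on general manifolds, \cite{CH,ST2,Ze}. Lower bounds on variances come from chaos expansions \cite{Ga,ST1}. The expansion in \cite{ST1} writes $|d_pX|$ as a superposition of functions of one variable, as we do in Section \ref{s:rigid}. None of these results rules out a singular part for a fixed field.

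\item Our deterministic problem resembles Petrovsky's lacuna problem \cite{ABG}, and the problem of Newton and Arnold on the volume cut from a body by a hyperplane \cite{Va1,Va2}. There too, one obstructs a global property of an integral by examining its singularities, and the answer depends on the parity of the dimension. In those problems one side of a saddle can be free of singularities. For Riemannian volumes we show that this never happens.
\end{itemize}

\subsection{Standing assumptions}
The following is the hypothesis of \cite{PS}, except that we take the manifold and the metric to be smooth.

\begin{assumption}\label{ass:1}
$(M,g)$ is a smooth Riemannian manifold, possibly with boundary, and $X$ is a Gaussian field on $M$ that is a.s.\ of class $\mC^2$. For every $p\in M$, the Gaussian vector $j^1_pX:=(X(p),d_pX)$ is non-degenerate.
\end{assumption}

\subsection{Consequences and examples}

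\subsubsection{The classical models}
\begin{enumerate}[(1)]
\item A random spherical harmonic of degree $\ell\ge2$ on $\Sp^m$ has rank larger than $m+1$ and always vanishes somewhere. By Theorem \ref{t:inv}(i), its nodal volume has a density.
\item The same theorem gives \eqref{e:law} for Kostlan polynomials of degree $d\geq2$, for arithmetic random waves, and for invariant fields on compact Lie groups and symmetric spaces, subject to Assumption \ref{ass:1} and non-linearity.
\item Theorem \ref{t:inv}(ii) covers Berry's random wave in every dimension.
\item Let $M$ be closed, connected and analytic of even dimension, for instance a hyperbolic surface. Theorem \ref{t:an}(i) applies to Riemannian random waves with any spectral window for which Assumption \ref{ass:1} holds and $N>m+1$. In this setting it answers the question about monochromatic waves raised in \cite[Section 1.4.2]{PS}.
\end{enumerate}

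\subsubsection{Sharpness of Theorem \ref{t:an}}\label{ss:sharp}
\emph{A non-zero atom in dimension three.} Let $v_1,\dots,v_{24}$ be the unit vectors $(\pm e_j\pm e_k)/\sqrt2$ of $\R^4$, $j<k$. For any unit vector $\theta$, the averages over $i$ of $\langle\theta,v_i\rangle^r$ for $r=1,2,3,4$ are $0,\frac14,0,\frac18$. Set $a=7/5$ and $b=20/21$. Let $M$ be the disjoint union of $24$ copies of $\Sp^3$. On the $i$-th copy, multiply the round metric by $1+b\langle v_i,p\rangle>0$ and put
\[
X(p)=\langle\gamma,p+av_i\rangle-\gamma_0,
\]
where $(\gamma,\gamma_0)$ is a standard Gaussian vector of $\R^4\times\R$. All data are analytic, Assumption \ref{ass:1} holds, and $X$ has rank $5$ on each copy.

Write $\theta=\gamma/|\gamma|$, $s=\gamma_0/|\gamma|$, $u_i=\langle\theta,v_i\rangle$ and $\tau_i=s-au_i$. Since $a<\sqrt2$, we have $\max_i|\tau_i|<1$ for $(\theta,s)$ near $(e_1,0)$. On this event of positive probability, the nodal set in the $i$-th copy is a Euclidean $2$-sphere with centre $\tau_i\theta$, so that
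\[
V(X)=\sum_i4\pi(1-\tau_i^2)(1+bu_i\tau_i)
=96\pi\Big(1-\frac{a^2}4-\frac{ab}4+\frac{a^3b}8+s^2\Big(\frac{3ab}4-1\Big)\Big).
\]
As $ab=4/3$, this does not depend on $s$. The law of $V(X)$ thus has an atom at $1208\pi/25$.

\smallskip
\emph{Smooth fields.} On $\Sp^m$ let $X(p)=\langle\gamma,p\rangle+\gamma_0\chi(p)$, where $\chi\ne0$ is smooth and supported in a small cap around $e_1$. This field has rank $m+2$. On an open set of coefficients around $(e_1,0)$, its nodal set is the equator $\gamma^\perp$. For the round metric, $V(X)$ therefore has a non-zero atom.

Now let $F$ be smooth and strictly increasing on $[0,1]$, with $F'=0$ on a Cantor set of positive measure close to $1$. The Funk transform is a bijection of the smooth even functions \cite{He}. Hence, for small $\e>0$, there is a smooth conformal metric for which $\vol(\gamma^\perp)=1+\e F(\gamma_1^2/|\gamma|^2)$. For this metric the law of $V(X)$ has a singular continuous part.

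\subsection{Main ideas and plan of the paper}
Let $E$ be a finite-dimensional space of analytic functions. The functions for which $0$ is a regular value form open \emph{chambers} in $E$, and $V$ is analytic on each of them. The whole difficulty is to show that $V$ is constant on no chamber, other than those where the nodal set is empty.

\begin{enumerate}[(i)]
\item \emph{Fourier positivity.} In Section \ref{s:rigid} we show that the Fourier transform of $V$ on $E$ is a negative measure outside a cone of dimension $m+1$. So $V$ is not globally constant unless the field is linear.
\item \emph{Saddles are always visible.} In Section \ref{s:morse} we compute the leading singular term of the volume of a level set near a Morse critical value. It is non-zero on both sides of every saddle, for every metric, and its sign depends only on the signature.
\item \emph{From one chamber to the whole space.} In Sections \ref{s:curves} and \ref{s:chambers} we follow the nodal set along a pencil of functions and ignore the components that are born on the way. If $V$ is constant on the initial chamber, then by (ii) the process can only stop when an oval collapses and $m$ is odd. If it never stops, the nodal set sweeps out $M$, and $V$ is globally constant, against (i).
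\item \emph{Preventing collapse.} In odd dimension we prevent ovals from collapsing by the maximum principle, by a dimension count, by the backward heat flow (Section \ref{s:analytic}), or by Killing fields (Section \ref{s:invariant}). Invariant fields of infinite rank are treated by a second variation argument.
\end{enumerate}

\section{Notations}\label{s:not}
We collect some conventions and standard facts.
\begin{enumerate}[(i)]
\item A function $f\in\mC^2(M)$ is \emph{regular} if $0$ is a regular value of $f$ and of $f|_{\partial M}$. Regular functions form an open set $\U$, and $X\in\U$ a.s.\ by Bulinskaya's lemma. By \cite[Section 4]{PS}, $V$ is of class $\mC^1$ on $\U$. With $\nu:=\nabla f/|df|$ and $\mathbf n$ the outer normal to $\partial M$,
\begin{equation}\label{e:first}
d_fV(h)=-\int_{Z_f}\frac{h\dv\nu}{|df|}+\int_{\partial Z_f}\frac{h\,g(\mathbf n,\nu)}{|d(f|_{\partial M})|}.
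\end{equation}
An interior point $p$ is a \emph{critical zero} of $f$ if $j_p^1f=0$.

\item Let $f$ belong to a finite-dimensional space of $\mC^r$ functions, and let $S$ be a compact open subset of $Z_f$ along which $f$ is regular. For $a$ close to $f$, the zero set of $a$ near $S$ is a graph $S(a)$ over $S$. By the implicit function theorem, $a\mapsto\vol S(a)$ is of class $\mC^{r-1}$, and it is analytic if $M$ is closed and all data are analytic. The isotopy class of $Z_f$ is locally constant on $\U$.

\item The space $\HX$ is contained in the support of $X$. By the Cameron--Martin theorem, its elements have every linear property that $X$ has almost surely, such as analyticity. If $h_1,\dots,h_n\in\HX$ are orthonormal, then $X=Y+\sum_i\gamma_ih_i$, with $\gamma_i$ i.i.d.\ standard Gaussian and independent of $Y$; see \cite{Bo}.

\item A space of functions $E$ is \emph{ample} if $j^1_p\colon E\to\R\times T^*_pM$ is onto for all $p$. Under Assumption \ref{ass:1}, $\HX$ is ample. By compactness, so is the span of the first $n$ elements of an orthonormal basis when $n$ is large. Almost every element of a finite-dimensional ample space is regular.

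\item Let $\Sigma$ be $M$ or $\partial M$, and let $\mathcal N\subset T^*M|_\Sigma$ be a Borel set with Lebesgue-null fibres. Given $X(p)=0$, the covector $d_pX$ has a density. So, by the Kac--Rice formula \cite{AW}, a.s.\ we have $d_pX\notin\mathcal N$ for almost every point $p$ of the manifold $Z_X\cap\Sigma$.
\end{enumerate}

\section{The Fourier transform of the nodal volume: proof of Theorem \ref{t:rigid}}\label{s:rigid}
The following deterministic statement will be used again in Section \ref{s:chambers}.

\begin{proposition}\label{p:fourier}
Let $E\subset\mC^2(M)$ be finite-dimensional and ample. If $V$ is a.e.\ constant on $E$, then $\dim E|_{M_0}=m+1$ for every connected component $M_0$ of $M$.
\end{proposition}

\begin{proof}
Identify $E$ with $\R^n$, and define $\phi\colon M\to\R^n$ by $a(p)=\langle a,\phi(p)\rangle$. By ampleness,
\[
\Pi_p:=\R\phi(p)+d_p\phi(T_pM)
\]
has dimension $m+1$. In particular $\phi$ does not vanish, so the cone $\Gamma:=\R\cdot\phi(M)$ is closed. We claim that $\Pi_p\subset\Gamma$ for all $p$.

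Let $\chi\ge0$ be smooth, even and compactly supported in $\R^n\smallsetminus\Gamma$, and put $\psi(a)=\int e^{i\langle a,y\rangle}\chi(y)\,dy$. Then $\int\psi=(2\pi)^n\chi(0)=0$, and hence $\int V\psi=0$. On the other hand, the coarea formula gives
\begin{equation}\label{e:coarea}
\int_EV(a)\psi(a)\,da=\int_M\int_{\phi(p)^\perp}|d_pa|\,\psi(a)\,\frac{da}{|\phi(p)|}\,dp .
\end{equation}
By rotation invariance and scaling, there is $c_m>0$ such that
\[
|d_pa|=c_m\int_{T_pM}\big(1-\cos\langle a,d_p\phi(v)\rangle\big)\frac{dv}{|v|^{m+1}} .
\]
By Fourier inversion in $\phi(p)^\perp$, for every $w\in\R^n$,
\[
\int_{\phi(p)^\perp}\cos\langle a,w\rangle\,\psi(a)\frac{da}{|\phi(p)|}=(2\pi)^{n-1}\int_\R\chi(w+s\phi(p))\,ds .
\]
This vanishes for $w=0$. Substituting in \eqref{e:coarea}, which converges absolutely, we find
\[
0=-c_m(2\pi)^{n-1}\int_M\int_{T_pM}\int_\R\chi\big(d_p\phi(v)+s\phi(p)\big)\,ds\,\frac{dv}{|v|^{m+1}}\,dp .
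\]
The integrand is non-negative and continuous for $v\ne0$. So $\chi$ vanishes on every $\Pi_p$, which proves the claim.

The intersection of $\Gamma$ with the unit ball has finite $\mathcal H^{m+1}$-measure, and distinct subspaces of dimension $m+1$ meet in a null set. Hence $p\mapsto\Pi_p$ takes finitely many values. Being continuous, it is constant on $M_0$. Its value there is the span of $\phi(M_0)$, whose dimension is $\dim E|_{M_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
Suppose that $V(X)=c$ a.s. Since $V$ is continuous on $\U$ and $\HX$ lies in the support of $X$, we have $V=c$ on $\HX\cap\U$. If $N>m+1$, an ample subspace of finite dimension larger than $m+1$ contradicts Proposition \ref{p:fourier}. So $N=m+1$.

Now let $M$ be closed and take $E=\HX$. By ampleness, $\phi/|\phi|\colon M\to\Sp^m$ is a local diffeomorphism, hence a covering. As $m\geq2$, it is a diffeomorphism.
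\end{proof}

\section{The volume of the levels near a Morse critical point}\label{s:morse}
Let $T$ be a smooth function with a non-degenerate critical point at level $0$. By the Morse lemma and the simultaneous diagonalization of two quadratic forms, there are coordinates on a ball $B$ around this point in which
\begin{equation}\label{e:coord}
T(y)=\sum_j\mu_jy_j^2,\qquad |dT|_g^2=|y|^2(1+O(|y|)).
\end{equation}
Let $n_+$ and $n_-$ be the numbers of positive and negative $\mu_j$. For $\tau>0$ set
\[
e(\tau):=\begin{cases}\tau^{(m-1)/2}&\text{if $m$ is even,}\\ \tau^{(m-1)/2}\log(1/\tau)&\text{if $m$ is odd.}\end{cases}
\]

\begin{theorem}\label{t:morse}
Let $\chi\in\mC_c^\infty(B)$ be equal to $1$ near $0$. There are a polynomial $\mathcal P$ and a number $c$ such that
\[
A(\tau):=\int_{\{T=\tau\}}\chi\,d\mathcal H^{m-1}=\mathcal P(\tau)+(c+o(1))\,e(\tau),\qquad\tau\downarrow0 .
\]
The sign of $c$ depends only on $(n_+,n_-)$. One has $c=0$ if and only if $n_+=0$, or $n_-=0$ and $m$ is odd. If $n_+=1$, the integral over either of the two sheets of $\{T=\tau\}$ has an expansion of the same form, with coefficient $c/2$.
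\end{theorem}

\begin{proof}
\emph{Step 1: the expansion.} Put $s=(m+1)/2$ and $q(\omega)=\sum_j\mu_j\omega_j^2$ on $\Sp^{m-1}$. In polar coordinates, $\chi|dT|_g\sqrt{\det g}=r\,b(r,\omega)$. The function $b$ is smooth on $[0,\infty)\times\Sp^{m-1}$ and vanishes for large $r$. By \eqref{e:coord}, $b(0,\cdot)$ is a constant $b_0>0$. The coarea formula gives
\[
A(\tau)=\frac{\tau^{s-1}}2\int_{\{q>0\}}q^{-s}\,b\big(\sqrt{\tau/q},\omega\big)\,d\omega .
\]
Fix $0<\delta<\min_j|\mu_j|$, so that $q$ has no critical value in $[-\delta,\delta]$. The region $\{q>\delta\}$ contributes
\[
\frac{\tau^{s-1}}2\Big(b_0\int_{\{q>\delta\}}q^{-s}d\omega+o(1)\Big).
\]
Let $\sigma$ be the image of $d\omega$ under $q$. The image of $b(r,\omega)d\omega$ has a density $\varrho(r,u)$ that is smooth for $r\geq0$ and $|u|\le\delta$, and $\varrho(0,\cdot)=b_0\sigma$ there. The remaining contribution is
\[
\frac{\tau^{s-1}}2\int_0^\delta u^{-s}\varrho\big(\sqrt{\tau/u},u\big)\,du .
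\]
Write $\varrho(r,u)=\sum_{j\le J}\varrho_j(r)u^j+u^{J+1}R(r,u)$, with $J=\lfloor s-1\rfloor$ and $R$ bounded and continuous. Since $J+1-s>-1$, the remainder contributes $\frac12\tau^{s-1}\big(\int_0^\delta u^{J+1-s}R(0,u)du+o(1)\big)$. With $u=\tau/r^2$, the $j$-th term becomes
\[
\tau^j\int_{\sqrt{\tau/\delta}}^\infty r^{2(s-j)-3}\varrho_j(r)\,dr=
\begin{cases}
C_j\tau^j+\Big(\dfrac{\varrho_j(0)\,\delta^{j+1-s}}{2(j+1-s)}+o(1)\Big)\tau^{s-1}&\text{if }j<s-1,\\[3mm]
\frac12\varrho_j(0)\,\tau^{s-1}\log(1/\tau)+O(\tau^{s-1})&\text{if }j=s-1 .
\end{cases}
\]
The second case occurs only when $m$ is odd. This proves the expansion, with
\[
c=\frac{b_0}2\,\mathrm{f.p.}\!\int_0^\infty u^{-s}\sigma(du)\quad(m\text{ even}),\qquad
c=\frac{b_0}2\,\frac{\sigma^{(s-1)}(0)}{(s-1)!}\quad(m\text{ odd}),
\]
where f.p.\ is Hadamard's finite part.

If $n_+=1$, the set $\{q\ge-\delta\}$ has two components, which are exchanged by $\omega\mapsto-\omega$. The same computation on one of them gives $c/2$.

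\emph{Step 2: the sign.} Set
\[
I:=\lim_{\e\downarrow0}\int_{\Sp^{m-1}}(q+i\e)^{-s}d\omega .
\]
The standard formulas for $(u+i0)^{-s}$ \cite[Chapter I]{GS} show that $c=\frac{b_0}2\operatorname{Re}I$ if $m$ is even, and $c=-\frac{b_0}{2\pi}\operatorname{Im}I$ if $m$ is odd.

For $z_1,\dots,z_m>0$, compute $\int_{\R^m}e^{-\sum z_jy_j^2}|y|\,dy$ in polar coordinates, once directly and once after the substitution $y_j=x_j/\sqrt{z_j}$. This gives
\begin{equation}\label{e:euler}
\int_{\Sp^{m-1}}\Big(\sum_jz_j\omega_j^2\Big)^{-s}d\omega=\prod_jz_j^{-1/2}\int_{\Sp^{m-1}}\Big(\sum_j\frac{\omega_j^2}{z_j}\Big)^{1/2}d\omega ,
\end{equation}
a case of Euler's transformation for Dirichlet averages \cite{Ca}. By analytic continuation, \eqref{e:euler} holds with principal branches when all $\operatorname{Im}z_j>0$. Let $z_j=\mu_j+i\e$ and $\e\downarrow0$. The sum on the right tends to $q^*:=\sum_j\omega_j^2/\mu_j$ from the lower half-plane. Therefore
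\[
I=\prod_j|\mu_j|^{-1/2}\,(-i)^{n_-}(\alpha-i\beta),\qquad
\alpha:=\int(q^*)_+^{1/2}d\omega,\quad\beta:=\int(q^*)_-^{1/2}d\omega .
\]
So $c$ is a positive multiple of $\pm\alpha$ if $n_+$ is even, and of $\pm\beta$ if $n_+$ is odd, with a sign determined by $(n_+,n_-)$. Finally, $\alpha>0$ exactly when $n_+\ge1$, and $\beta>0$ exactly when $n_-\ge1$.
\end{proof}

\section{The nodal set along generic curves}\label{s:curves}
In this section and the next, $(M,g)$ is closed and analytic, and $E$ is a finite-dimensional ample space of analytic functions.

\subsection{Generic curves}
\begin{definition}
An analytic curve $(f_t)_{t\in\R}$ in $E$ is \emph{generic} if the following holds for every $t$. At each critical zero $p$ of $f_t$, we have $\dot f_t(p)\ne0$ and $\Hess_pf_t$ is non-degenerate. Moreover, the signature of $\Hess_pf_t/\dot f_t(p)$ is the same at all critical zeros of $f_t$.
\end{definition}

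\begin{lemma}\label{l:generic}
Let $W$ be a finite-dimensional vector space, and let $\Phi\colon W\times\R\to E$ be analytic, with $\partial_w\Phi$ everywhere onto. Then the curve $\Phi(w,\cdot)$ is generic for a.e.\ $w$.
\end{lemma}

\begin{proof}
By ampleness, $\Sigma:=\{(w,t,p):j^1_p\Phi(w,t)=0\}$ is an analytic manifold of dimension $\dim W$. The projection $\Sigma\to W$ is regular exactly where $\partial_t\Phi(w,t)(p)\ne0$ and the Hessian is non-degenerate. By Sard's theorem, the first condition holds for a.e.\ $w$.

Cover the regular points by countably many analytic graphs $(t_i(w),p_i(w))$ over balls. On the intersection of two balls, $t_i-t_j$ vanishes either identically or on a null set. We discard all these null sets. Then, if $a=\Phi(w,t)$ has two critical zeros $p_1,p_2$, the corresponding functions $t_1,t_2$ coincide near $w$.

For $a'$ near $a$, let $\psi_i(a')$ be the critical value of $a'$ near $p_i$. Differentiating, we get
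\[
d_a\psi_i(b)=b(p_i),\qquad d_a^2\psi_i(b,b)=-(\Hess_{p_i}a)^{-1}(d_{p_i}b,d_{p_i}b).
\]
The set $\{\psi_i\circ\Phi=0\}$ is locally the graph of $t_i$, and $\Phi$ is a submersion. So $\psi_1$ and $\psi_2$ define the same smooth hypersurface near $a$, that is, $\psi_2=\kappa\psi_1$ with $\kappa\ne0$.

Put $\dot a=\partial_t\Phi(w,t)$. Then $\dot a(p_2)=\kappa(a)\dot a(p_1)$, and the two forms $d_a^2\psi_i/\dot a(p_i)$ agree on $K:=\ker d_a\psi_1=\ker d_a\psi_2$. By ampleness, $b\mapsto d_{p_i}b$ maps $K$ onto $T^*_{p_i}M$. Hence the two forms $\Hess_{p_i}a/\dot a(p_i)$ have the same signature.
\end{proof}

\subsection{Continuation of the nodal set}
Let $(f_t)$ be an analytic curve with $f_0$ regular. For $t_1\geq0$, consider the union of those components of $\{(t,x)\in[0,t_1]\times M:f_t(x)=0\}$ that meet $\{0\}\times M$. Let $t_*\in(0,\infty]$ be the supremum of the $t_1$ for which this union contains no critical zero.

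For $t<t_*$, denote the slice of this union at time $t$ by $S_t$. By Ehresmann's theorem, $(S_t)_{t<t_*}$ is an isotopy of $S_0=Z_{f_0}$. The set $S_t$ is open and closed in $Z_{f_t}$. It can be smaller than $Z_{f_t}$, because components born after time $0$ are ignored. If $t_*<\infty$, then $S_t$ accumulates at a critical zero of $f_{t_*}$ as $t\uparrow t_*$; otherwise the implicit function theorem would extend the family past $t_*$.

\begin{proposition}\label{p:collapse}
Suppose that $(f_t)$ is generic, and that $V(f_t)$ is constant for small $t$. Then $\vol S_t$ is constant on $[0,t_*)$. If $t_*<\infty$, then $m$ is odd, and an oval of $S_t$ shrinks as $t\uparrow t_*$ to a critical zero $p$ at which $\Hess_pf_{t_*}/\dot f_{t_*}(p)$ is positive definite.
\end{proposition}

\begin{proof}
By Section \ref{s:not}(ii), $\vol S_t$ is analytic on $[0,t_*)$, hence constant. Suppose that $t_*<\infty$, and write $\tau=t_*-t$. The function $f_{t_*}$ has finitely many critical zeros. Near each of them, say $p$, the equation $f_t(x)=0$ is equivalent to $T_p(x)=\tau$, where $T_p$ has a critical point at $p$ with Hessian $\Hess_pf_{t_*}/\dot f_{t_*}(p)$. By genericity, all the $T_p$ have the same signature $(n_+,n_-)$. Since $S_t$ accumulates at one of these points, $n_+\ge1$.

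In a ball with coordinates \eqref{e:coord}, the set $\{0<T_p<\e\}$ is connected if $n_+\ge2$, and has two components if $n_+=1$. So, for all small $\tau$, the part of $S_t$ in this ball is either empty, or all of $\{T_p=\tau\}$, or one fixed sheet of it. Set $\kappa_p=0$, $1$ or $\frac12$ accordingly. At least one $\kappa_p$ is positive.

Cover the rest of $Z_{f_{t_*}}$ by finitely many boxes in which the zero set is a smooth family of connected graphs. Each such family is either contained in $S_t$ or disjoint from it for all small $\tau$. Take a subordinate partition of unity that equals $1$ near each critical zero. The boxes contribute to $\vol S_t$ a function that is smooth up to $\tau=0$, hence a polynomial plus $o(e(\tau))$. Theorem \ref{t:morse} now gives
\[
\vol S_t=\mathcal P(\tau)+\Big(\sum_p\kappa_pc_p+o(1)\Big)e(\tau)
\]
for some polynomial $\mathcal P$. The left side is constant, and no polynomial is asymptotic to a non-zero multiple of $e(\tau)$. So $\sum_p\kappa_pc_p=0$. All the $c_p$ have the same sign, so they vanish. As $n_+\geq1$, this forces $n_-=0$ and $m$ odd. Where $\kappa_p>0$, the small sphere $\{T_p=\tau\}$ is the required oval.
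\end{proof}

\section{Chambers of constant nodal volume}\label{s:chambers}
The next theorem is the deterministic core of the paper.

\begin{theorem}\label{t:core}
Assume that $\dim E|_{M_0}>m+1$ for every component $M_0$ of $M$, and that $V$ equals a constant $c>0$ on an open ball $O\subset E\cap\U$. Then:
\begin{enumerate}[\rm(a)]
\item $m$ is odd, and some element of $E$ has a critical zero with definite Hessian;
\item if $M$ is connected and $f\in O$, no $h\in E$ takes both signs on every oval of $Z_f$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the pencils $f_t=f\cos t+h\sin t$, with $(f,h)\in O\times E$. By Lemma \ref{l:generic}, almost all of them are generic, and Proposition \ref{p:collapse} applies to those.

\emph{Step 1: sweeping out.} Suppose that $t_*=\infty$. Let $C$ be a union of components of $Z_f$ whose continuation satisfies $C_\pi=C$; note that $f_\pi=-f$. We claim that, for $t\in[0,\pi]$, $C_t$ is the whole zero set of $f_t$ in the components of $M$ that meet $C$.

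Indeed, $\bigcup_t\{t\}\times C_t$ is open and closed in the compact set
\[
\widetilde M:=\{(t,x)\in(\R/\pi\mathbb Z)\times M:f_t(x)=0\}.
\]
Each fibre of the projection $\widetilde M\to M$ is a point or a circle. So the preimage of each component of $M$ is connected, and the claim follows.

\emph{Step 2: proof of} (a). Let $M'$ be the union of the components of $M$ that meet $Z_f$. It does not depend on $f\in O$. If $t_*=\infty$, then $S_\pi$ is a union of components of $Z_f$ and has as many components as $Z_f$, so $S_\pi=Z_f$. By Step 1,
\[
\vol(Z_h\cap M')=\vol S_{\pi/2}=c .
\]
By Proposition \ref{p:fourier}, applied to $E|_{M'}$, this cannot hold for a.e.\ $h$. Hence some generic pencil has $t_*<\infty$, and Proposition \ref{p:collapse} gives (a).

For this pencil, $Z_f$ contains an oval. It also contains another component, because the volume of the shrinking oval tends to $0$ while $\vol S_t=c$. By isotopy, for every $f\in O$ the set $Z_f$ is disconnected and contains an oval.

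\emph{Step 3: proof of} (b). Suppose that $h$ takes both signs on every oval of $Z_f$. This condition is open in $(f,h)$, so we may assume that the pencil is generic. Each oval $C$ contains a point $x$ with $f(x)=h(x)=0$, and $x\in C_t$ for all $t<t_*$. Thus $C_t$ could only shrink to $x$. This is excluded by genericity, since $\dot f_t(x)=0$ for all $t$. By Proposition \ref{p:collapse}, $t_*=\infty$.

Now $C_\pi$ is the component of $Z_f$ through $x$, so $C_\pi=C$. By Step 1, $Z_f=C$ is connected. This contradicts Step 2.
\end{proof}

To exploit (b), we need a real, componentwise form of the classical fact that a generic hyperplane section of a projective variety spans the hyperplane.

\begin{lemma}\label{l:span}
Let $M$ be connected. Every open ball in $E\cap\U$ contains a function $f$ such that the only elements of $E$ vanishing on a component of $Z_f$ are the multiples of $f$.
\end{lemma}

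\begin{proof}
It suffices to obtain the conclusion for one component $S(a)$ and all $a$ in a smaller ball, and then to repeat the argument for the other components.

For $j\ge0$, let $K_j(a)$ be the space of those $h\in E$ such that $h/a^j$ extends smoothly across $S(a)$. Let $U_j(a)\simeq K_j(a)/K_{j+1}(a)$ be the space of restrictions of these quotients to $S(a)$. The space $K_j(a)$ is the kernel of a linear map depending smoothly on $a$, so its dimension is upper semicontinuous. By analyticity, $K_j(a)=0$ for large $j$, locally uniformly in $a$. Hence, on a smaller ball, all the $K_j$ have constant dimension and are smooth vector bundles.

Let $h(a)=u(a)\,a^j$ be a local section of $K_j$, with $j\ge1$. Its derivative in the direction $b\in E$ belongs to $E$ and equals $j\,u\,b\,a^{j-1}+(\partial_bu)\,a^j$. Therefore
\[
U_j\cdot U_0\subset U_{j-1}\qquad(j\geq1).
\]
If $u\in U_1$, multiplication by $u$ preserves the finite-dimensional space $U_0=E|_{S(a)}$, which has no common zero. So $u$ satisfies a polynomial equation, and it is constant because $S(a)$ is connected. Thus $U_1=\R$.

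Let $u\in U_2$ and $x\in S(a)$. By ampleness, and since $m\geq2$, there is $b\in U_0$ with $b(x)=0$ and $d_xb\ne0$. The function $ub$ is constant, and differentiating it at $x$ gives $u(x)=0$. So $U_2=0$, and inductively $U_j=0$ for all $j\ge2$. Hence $K_2(a)=0$ and $K_1(a)=\R a$.
\end{proof}

\begin{corollary}\label{c:ovals}
In the setting of Theorem \ref{t:core}, with $M$ connected, $Z_f$ has at least $\dim E-1$ ovals for every $f\in O$.
\end{corollary}

\begin{proof}
The number of ovals is constant on $O$, so we may take $f$ as in Lemma \ref{l:span}. If there were at most $\dim E-2$ ovals, some $h\in E\smallsetminus\R f$ would have integral zero on each of them. This $h$ vanishes identically on no oval, so it takes both signs on each. This contradicts Theorem \ref{t:core}(b).
\end{proof}

\section{Analytic fields: proof of Theorem \ref{t:an}}\label{s:analytic}
We use the following fact. A non-constant analytic function on a connected open set is a submersion almost everywhere, so the preimage of a null set is null.

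\subsection{Finite rank}\label{ss:finite}
Here $X$ is a non-degenerate Gaussian vector in $E=\HX$. The non-regular elements of the unit sphere of $E$ form the projection of a compact analytic set. Their complement is therefore subanalytic, and $E\cap\U$ has finitely many components \cite{BiM}. On each of these chambers $V$ is analytic, so the chamber contributes to the law either an atom or an absolutely continuous measure. The chambers on which $V=0$ are those where the nodal set is empty.

If $V$ is a positive constant on a chamber, Theorem \ref{t:core} applies. Part (a) is impossible in case (i). It is also impossible in case (ii), where $a^{ij}\partial_i\partial_jf=0$ at every critical zero. Corollary \ref{c:ovals} gives the last assertion of Theorem \ref{t:an}.

\subsection{Infinite rank}
Write $X=Y+\sum_{i\le n}\gamma_ih_i$, where $(h_i)$ is an orthonormal basis of $\HX$. Take $n$ so large that $F_n:=\operatorname{span}(h_1,\dots,h_n)$ is ample and has dimension larger than $m+1$ on each component of $M$. Condition on $Y=y$ and put $E=\R y+F_n$.

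Suppose that $V$ is a positive constant on a component of $(y+F_n)\cap\U$. Since $V(tf)=V(f)$ for $t\neq0$, it is then constant on a ball of $E$ that meets this component. In cases (i) and (ii) this contradicts Theorem \ref{t:core}(a), and \eqref{e:law} follows. In case (iii), Corollary \ref{c:ovals} shows that the corresponding nodal sets have at least $n-1$ ovals. So, for every null Borel set $I\subset(0,\infty)$,
\[
\PP\{V(X)\in I\}\le\PP\{Z_X\text{ has at least }n-1\text{ ovals}\}\xrightarrow[n\to\infty]{}0 .
\]

\subsection{Band-limited waves}
For case (iv) we adapt Pleijel's argument \cite{Pl} to the backward heat flow. Write $|\Omega|$ for the volume of a domain and $\mu_1(\Omega)$ for its first Dirichlet eigenvalue. Let $\omega_m$ be the volume of the unit ball of $\R^m$, and $j^2$ its first Dirichlet eigenvalue. We use two facts from \cite{BeM}. First, for every $\e>0$ there is $v>0$ such that
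\begin{equation}\label{e:FK}
\mu_1(\Omega)\ge(1-\e)\,j^2(\omega_m/|\Omega|)^{2/m}\qquad\text{whenever }|\Omega|\le v .
\end{equation}
Second, $\eta_m:=(2\pi)^m/(\omega_m^2j^m)<1$ for all $m\geq2$.

Let $E$ be the span of the $\varphi_i$ with $\lambda_i\le\lambda$. For large $\lambda$ it is ample, and $N\sim\omega_m|M|\lambda^m/(2\pi)^m$ by Weyl's law. Suppose that, for arbitrarily large $\lambda$, $V$ is a positive constant on a ball $O\subset E\cap\U$. By Corollary \ref{c:ovals}, the nodal sets of $O$ have $k\ge N-1$ ovals.

By Lemma \ref{l:generic}, there is $f\in O$ such that the curve $f_t=e^{-t\Delta}f\in E$ is generic. At a critical zero, the form $\Hess f_t/\dot f_t$ has trace $-1$, so it is not positive definite. Proposition \ref{p:collapse} gives $t_*=\infty$.

Each oval separates $M$. So the $k$ ovals of $S_t$ cut $M$ into domains $\Omega_0(t),\dots,\Omega_k(t)$, which vary smoothly with $t$. Put $I_i(t)=\int_{\Omega_i(t)}f_t^2>0$. Since $f_t$ vanishes on $\partial\Omega_i(t)$,
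\[
I_i'(t)=2\int_{\Omega_i(t)}|df_t|^2\ge2\mu_1(\Omega_i(t))\,I_i(t).
\]
On the other hand, $I_i(t)\le e^{2\lambda^2t}\|f\|_{L^2}^2$. Summing the logarithmic derivatives and integrating over a long time interval, we find $t$ such that
\[
\sum_i\mu_1(\Omega_i(t))\le(k+1)(\lambda^2+1).
\]
At least $k':=k+1-\lceil|M|/v\rceil$ of these domains have volume at most $v$. By \eqref{e:FK} and convexity,
\[
(1-\e)\,j^2(\omega_m/|M|)^{2/m}\,(k')^{1+2/m}\le(k+1)(\lambda^2+1).
\]
Letting $\lambda\to\infty$ and then $\e\to0$, we get $\limsup k/N\le\eta_m<1$. This contradicts $k\ge N-1$, and the argument of Section \ref{ss:finite} concludes the proof. \qed

\section{Invariant fields: proof of Theorem \ref{t:inv}}\label{s:invariant}
Invariant fields of infinite rank need not be analytic. We treat them through the second variation of $V$.

\subsection{The second variation}
For a regular $f\in\mC^3(M)$, with $Z=Z_f$, define
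\begin{gather*}
\Lambda_f(w):=\frac{d^2}{ds^2}\Big|_{0}\int_{\{f=s\}}w-\frac d{ds}\Big|_{0}\int_{\{f=s\}}\frac{dw(\nu)}{|df|},\\
Q_f(h):=\int_Z\frac{|d(h|_Z)|^2}{|df|^2}+\Lambda_f(h^2).
\end{gather*}
By Section \ref{s:not}(ii), $\Lambda_f$ is a continuous linear functional on $\mC^2(M)$.

\begin{lemma}\label{l:second}
If $h\in\mC^3(M)$, then $t\mapsto V(f+th)$ is of class $\mC^2$ near $0$, with second derivative $Q_f(h)$ at $0$. If $Z\cap\partial M=\emptyset$, then $|\Lambda_f(w)|\le C_f\int_Z(|w|+|dw|)$.
\end{lemma}

\begin{proof}
By Section \ref{s:not}(ii), $V(f+th-s)$ is of class $\mC^2$ in $(t,s)$ near the origin. Let $\eta$ be smooth and supported near $0$. The coarea formula gives
\[
\int\eta(s)V(f+th-s)\,ds=\int_M\eta(f+th)\,|df+t\,dh| .
\]
The second derivative of the right side at $t=0$ is
\[
\int_M\Big(\eta''(f)\,h^2|df|+\eta'(f)\,d(h^2)(\nu)+\eta(f)\frac{|dh|^2-dh(\nu)^2}{|df|}\Big).
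\]
Apply the coarea formula again, integrate by parts in $s$, and let $\eta\to\delta_0$. The result is $Q_f(h)$.

If $Z\cap\partial M=\emptyset$, then $\frac d{ds}\int_{\{f=s\}}w=\int_{\{f=s\}}(dw(\nu)+w\dv\nu)/|df|$. Hence
\[
\Lambda_f(w)=\frac d{ds}\Big|_0\int_{\{f=s\}}\frac{w\dv\nu}{|df|},
\]
which involves only $w$ and $dw$ on $Z$.
\end{proof}

Let $E_X$ be the closure of $\HX$ in $\mC^2(M)$.

\begin{lemma}\label{l:crit}
Let $X$ be of class $\mC^3$. Suppose that, a.s.\ on $\{Z_X\ne\emptyset\}$, there is $h\in E_X$ with $d_XV(h)\ne0$ or $Q_X(h)\ne0$. Then \eqref{e:law} holds.
\end{lemma}

\begin{proof}
By continuity, $h$ can be taken in a fixed countable dense subset of $\HX$. Fix such an $h\neq0$, write $X=Y+\gamma h$ with $\gamma$ Gaussian and independent of $Y$, and condition on $Y$. Consider the open set of $t$ where $Y+th$ is regular and the first or second derivative of $V(Y+th)$ is non-zero. On this set the critical points are isolated, so the preimage of a null set is null. Summing over $h$ proves the lemma.
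\end{proof}

\subsection{Compact homogeneous spaces}
Let $G$ be the group in Theorem \ref{t:inv}(i). It acts orthogonally on $\HX$ and preserves $V$.

\emph{Rank $m+1$.} The map $\phi/|\phi|$ of Section \ref{s:rigid} is equivariant and onto. So $G$ is transitive on the unit sphere of $\HX$, and $V(X)$ is constant.

\emph{Finite rank $N>m+1$.} As a homogeneous space of a compact Lie group, $(M,g)$ is analytic. The elements of $E=\HX$ are matrix coefficients, so they are analytic too. Let $f\in E\cap\U$. By transitivity, for each oval of $Z_f$, the Killing fields from $G$ that are everywhere tangent to it form a proper subspace. Choose a Killing field $\xi$ outside these finitely many subspaces, and set $h=df(\xi)\in E$.

On each oval $C$, the function $h$ is not identically zero. Moreover $\int_Ch/|df|=\int_Cg(\xi,\nu)=0$, because $C$ bounds a ball and $\dv\xi=0$. So $h$ takes both signs on every oval. By Theorem \ref{t:core}(b), $V$ is a positive constant on no chamber, and \eqref{e:law} follows as in Section \ref{ss:finite}.

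\emph{Infinite rank.} By Lemma \ref{l:crit}, it suffices to show that the event
\[
\mathcal B:=\{Z_X\ne\emptyset\text{ and }Q_X=0\text{ on }\HX\}
\]
is null. Suppose it is not, and let $f$ be a regular realization in $\mathcal B$. For $x,p\in M$, let $G_{x,p}=\{\iota\in G:\iota x=p\}$, with its invariant probability measure. For $\zeta\in T_p^*M$ put
\[
A_f(\zeta,\zeta):=\int_{Z_f}\int_{G_{x,p}}\big|(\iota^*\zeta)|_{T_xZ_f}\big|^2\,d\iota\,\frac{dx}{|d_xf|^2}.
\]
This tensor is $G$-invariant and positive semidefinite. For $h\in\HX$, average the identity $Q_f(h\circ\iota)=0$ over $\iota\in G$. The average of $(h\circ\iota)^2$ is the constant function $|M|^{-1}\int_Mh^2$, so we obtain
\begin{equation}\label{e:avg}
\int_MA_f(dh,dh)=-\Lambda_f(1)\int_Mh^2 .
\end{equation}
If $A_f(\zeta,\zeta)=0$, then $\iota^*\zeta$ is conormal to $Z_f$ for all $x\in Z_f$ and $\iota\in G_{x,p}$. Hence either $A_f$ is definite, or its kernel is an invariant line bundle $L\subset T^*M$ that contains $df$ along $Z_f$.

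In the second case, Section \ref{s:not}(v) provides another realization $f'$ in $\mathcal B$ such that $d_xf'\notin L$ at some $x\in Z_{f'}$. Then $A_f+A_{f'}$ is definite. In both cases, \eqref{e:avg} gives $\int|dh|^2\le C\int h^2$ for all $h\in\HX$. By Rellich's theorem $\HX$ is finite-dimensional, a contradiction. \qed

\subsection{Euclidean domains}
We check the hypothesis of Lemma \ref{l:crit} in the setting of Theorem \ref{t:inv}(ii). Let $f$ be a regular realization with $Z=Z_f\ne\emptyset$. The support of the spectral measure is invariant under rotations and is not $\{0\}$. For every $\xi$ in it, $E_X$ contains $\cos\langle\xi,\cdot\rangle$ and $\sin\langle\xi,\cdot\rangle$. If the support contains the sphere of radius $r\geq0$, the average over this sphere of $Q_f(\cos\langle\xi,\cdot\rangle)+Q_f(\sin\langle\xi,\cdot\rangle)$ is
\[
r^2\,\frac{m-1}m\int_Z|df|^{-2}+\Lambda_f(1).
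\]
This cannot vanish for two values of $r$. After scaling, we may therefore assume that the support is the unit sphere, so that $X$ is Berry's wave.

Then $E_X$ contains every solution of $\Delta h+h=0$ defined near $M$. This is the Runge property \cite{Ma}, whose proof we recall. Let $\theta$ be a distribution supported in $M$ that annihilates the plane waves. Its Fourier transform vanishes on the unit sphere, hence on the complex quadric $\sum\xi_j^2=1$. So $\theta=(\Delta+1)u$ with $u$ compactly supported. By unique continuation, $u=0$ on the connected set $\R^m\smallsetminus M$. Thus $\theta(h)=0$, and the Hahn--Banach theorem applies.

\emph{Case $Z\cap\partial M=\emptyset$.} Let $h_1+ih_2=\exp(\tau x_1+i\sqrt{1+\tau^2}\,x_2)$, so that $h_1,h_2\in E_X$ and $w:=h_1^2+h_2^2=e^{2\tau x_1}$. The squared norms of the projections of $e_1$ and $e_2$ on a hyperplane add up to at least $1$. Hence $|d(h_1|_Z)|^2+|d(h_2|_Z)|^2\ge\tau^2w$. By Lemma \ref{l:second}, for some $c_f>0$,
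\[
Q_f(h_1)+Q_f(h_2)\ge\big(c_f\tau^2-C_f(1+2\tau)\big)\int_Zw ,
\]
which is positive for large $\tau$.

\emph{Case $Z\cap\partial M\ne\emptyset$.} By Section \ref{s:not}(v), a.s.\ there is $p\in\partial Z$ with $g(\mathbf n,\nu)\ne0$ at $p$. Let $\Gamma$ be a real radial fundamental solution of $\Delta+1$. Its singularity is of order $|x|^{2-m}$, or logarithmic if $m=2$. Apply \eqref{e:first} to $h_\e=\Gamma(\cdot-p-\e\mathbf n(p))\in E_X$, and let $\e\downarrow0$.

For $x\in M$ we have $|x-p-\e\mathbf n(p)|\ge c|x-p|$. So the integral over $Z$, which has dimension $m-1$, stays bounded. The integral over $\partial Z$, which has dimension $m-2$, diverges, because its density is continuous and non-zero at $p$. Hence $d_fV(h_\e)\ne0$ for small $\e$. \qed

\end{document}
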